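\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Profinite nonrigidity in $\PU(n,1)$ without Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stover's theorem that, for every $n \ge 2$, the group $\PU(n,1)$ contains noncommensurable torsion-free cocompact lattices with the same profinite completion. The theory of conjugation of Shimura varieties is replaced by the computation of a derivative at a fixed point.
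\end{abstract}

\section{Introduction}\label{sec:Intro}

The finite quotients of a finitely generated group $\Gamma$ are recorded by its profinite completion $\widehat{\Gamma}$, and the problem of \emph{profinite rigidity} is to decide when $\widehat{\Gamma}$ determines $\Gamma$. For lattices in Lie groups, the answer depends on the ambient group. Lattices in $\PSL_2(\R)$ are distinguished from one another by their finite quotients \cite{BCR}, and a recent preprint of Xu shows the same for $\PSL_2(\C)$ \cite{Xu}. In higher rank there are counterexamples coming from the congruence subgroup property \cite{Aka}.

Reid raised the question for rank one Lie groups in general \cite[Q.\ 10]{Reid}, and Stover answered it with the following theorem \cite[Thm.\ 1.1]{Stover}. Our aim is to give it a simpler proof. We call two groups \emph{commensurable} if they have isomorphic subgroups of finite index.

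\begin{thm}[Stover]\label{thm:Main}
Let $n \ge 2$. Then $\PU(n,1)$ contains torsion-free cocompact lattices $\Gamma$ and $\Delta$ with $\widehat{\Gamma} \cong \widehat{\Delta}$ that are not commensurable, and in particular not isomorphic.
\end{thm}

The argument also gives families of any finite size. These lattices are Gromov hyperbolic, so this recovers \cite[Thm.\ 1.2]{Stover}.

\begin{thm}\label{thm:Many}
Let $n, d \ge 2$. Then $\PU(n,1)$ contains $d$ pairwise noncommensurable torsion-free cocompact lattices with isomorphic profinite completions.
\end{thm}

As in \cite{Stover}, the starting point is an observation of Serre \cite{Serre}: if $V$ is a smooth projective variety and $\tau \in \Aut(\C)$, then $\pi_1(V)$ and $\pi_1(\tau V)$ have the same profinite completion. We take $V$ to be a \emph{ball quotient}, meaning the quotient of the unit ball $\B^n \subset \C^n$ by a torsion-free cocompact lattice in $\PU(n,1)$. Both theorems then reduce to the following.

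\begin{thm}\label{thm:Conj}
Let $n \ge 2$, and let $F \subset \R$ be a totally real number field other than $\Q$. There is an $n$-dimensional ball quotient $V$ such that, for all $\sigma, \tau \in \Aut(\C)$:
\begin{enumerate}
\item $\tau V$ is a ball quotient;
\item if $\pi_1(\sigma V)$ and $\pi_1(\tau V)$ are commensurable, then $\sigma(F) = \tau(F)$.
\end{enumerate}
\end{thm}

Stover identifies the algebraic group attached to $\tau V$ using a theorem of Milne and Suh \cite[Thm.\ 1.3]{MilneSuh}. They deduce that theorem from the solution of Langlands's conjecture on conjugation of Shimura varieties and from Deligne's theory of absolute Hodge classes. The later commensurable examples in $\PU(2,1)$ also rely on conjugation of Shimura varieties \cite{StoverFake}.

We never identify that group. We look only at elements of the commensurator that fix a point, and observe that their derivatives there are algebraic data, on which $\tau$ acts entry by entry. This gives both parts of Theorem \ref{thm:Conj}. The derivatives include all unitary matrices over $\Q(i)$, so the universal cover of $\tau V$ has $\U(n)$ symmetry, which forces it to be a ball. The real parts of the scalar derivatives generate $F$ for $V$, so they generate $\tau(F)$ for $\tau V$. No Shimura varieties, abelian varieties, adeles or Hasse principle are needed. Nor do we assume Kazhdan's theorem on conjugates of arithmetic varieties, or the theorems of Yau and Margulis that can be used to prove it.

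Several of the ideas are borrowed. The use of a non-Galois field comes from \cite{MilneSuh, Stover}, and that of Mostow rigidity from \cite{Stover}. Transporting the commensurator to $\tau V$ is Kazhdan's idea \cite{Kazhdan}. The closest precedent for our Lemma \ref{lem:Transport} is \cite[Prop.\ 1.10]{Milne}, which transports the action of a torus on a tangent space, and traces of point stabilizers also appear in Varshavsky's characterization of Shimura varieties \cite{Varshavsky}. Recognizing the ball from its isotropy group goes back to Greene and Krantz \cite{GK}; we prove the case we need. What we add is that, for ball quotients, point stabilizers alone give the whole theorem.

In \S\ref{sec:Prelim} we list the classical facts we use and prove three lemmas. In \S\ref{sec:Ex} we apply them to a diagonal hermitian form and prove the theorems above.

\section{Preliminaries}\label{sec:Prelim}

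A \emph{variety} will be a connected smooth complex projective variety. Applying $\tau \in \Aut(\C)$ to coordinates and equations gives a variety $\tau V$, a bijection $v \mapsto \tau v$ on points, and $\tau$-semilinear bijections $T_v V \to T_{\tau v}(\tau V)$. All of these are compatible with morphisms. We use the following standard facts.

\begin{itemize}
\item[(A)] Connected finite coverings of varieties are varieties, and holomorphic maps between varieties are algebraic \cite[Exp.\ XII]{SGA}. Hence $\tau$ matches the finite coverings of $V$ with those of $\tau V$, and $\pi_1(V)$ and $\pi_1(\tau V)$ have isomorphic profinite completions.

\item[(B)] A ball quotient is a variety with ample cotangent bundle \cite[\S 6.3]{Laz}.

\item[(C)] A variety with ample cotangent bundle is Kobayashi hyperbolic \cite[\S 6.3]{Laz}, and so is its universal cover $Y$. Consequently, holomorphic maps $\C \to Y$ are constant, and the group $\Aut(Y)$ of biholomorphisms is a Lie group acting smoothly with compact point stabilizers \cite[Chs.\ 3, 5]{Kob}.

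\item[(D)] For $n \ge 2$, isomorphic cocompact lattices in $\PU(n,1)$ are conjugate by a holomorphic or antiholomorphic isometry of $\B^n$ \cite{Mostow}.
\end{itemize}

Let $V$ be a variety with universal covering $\pi : X \to V$ and deck group $\Gamma$. An element $g \in \Aut(X)$ \emph{commensurates} $\Gamma$ if $\Gamma \cap g^{-1} \Gamma g$ has finite index in both $\Gamma$ and $g^{-1} \Gamma g$. For $v = \pi(x)$, identify $T_x X$ with $T_v V$ and put
\[
D(V,v) = \{ dg_x : g \in \Aut(X) \text{ commensurates } \Gamma,\ g(x) = x \} \subset \GL(T_v V).
\]
Call $\lambda \in \C^\times$ a \emph{multiplier} of $V$ if $\lambda I \in D(V,v)$ for some $v$, and define the subfield
\[
k(V) = \Q\big(\lambda + \lambda^{-1} : \lambda \text{ a multiplier of } V\big) \subset \C.
\]

\begin{lem}\label{lem:Transport}
With respect to a basis of $T_v V$ and its image in $T_{\tau v}(\tau V)$, we have $D(\tau V, \tau v) = \tau(D(V,v))$, where $\tau$ acts on matrix entries. In particular, $k(\tau V) = \tau(k(V))$.
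\end{lem}

\begin{proof}
We claim that $D(V,v)$ consists of the maps $dq_z \circ (dp_z)^{-1}$, where $p, q : (Z,z) \to (V,v)$ are finite holomorphic coverings with $Z$ connected. The lemma follows, since these data are algebraic by (A), and so can be transported by $\tau$ and back by $\tau^{-1}$.

Given $g$ commensurating $\Gamma$ and fixing $x$, take $Z = X/(\Gamma \cap g^{-1}\Gamma g)$, let $z$ be the image of $x$, and let $p$ and $q$ be induced by $\pi$ and $\pi \circ g$. Conversely, given $p$ and $q$, lift $\pi$ to $\rho : (X,x) \to (Z,z)$ with $p \circ \rho = \pi$. Then $q \circ \rho$ is another universal covering of $V$, so it equals $\pi \circ g$ for some $g \in \Aut(X)$ fixing $x$. The deck group of $\rho$ has finite index in those of $\pi$ and $\pi \circ g$, which are $\Gamma$ and $g^{-1}\Gamma g$. Thus $g$ commensurates $\Gamma$. In both directions, $dg_x = dq_z \circ (dp_z)^{-1}$.
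\end{proof}

\begin{lem}\label{lem:Mostow}
If $V$ and $W$ are ball quotients of dimension $n \ge 2$ with commensurable fundamental groups, then $k(V) = k(W)$.
\end{lem}

\begin{proof}
Passing to a subgroup of finite index does not change the commensurator. By (D), the two commensurators in $\PU(n,1)$ are therefore conjugate by a holomorphic or antiholomorphic isometry. This conjugation takes a multiplier $\lambda$ to $\lambda$ or $\overline{\lambda}$. Automorphisms of the ball are isometries, so $\overline{\lambda} = \lambda^{-1}$, and $\lambda + \lambda^{-1}$ is unchanged.
\end{proof}

The last lemma recognizes ball quotients; compare \cite{GK}.

\begin{lem}\label{lem:Ball}
Let $W$ be an $n$-dimensional variety with ample cotangent bundle. Suppose that, for some $w \in W$ and some basis of $T_w W$, the set $D(W,w)$ contains a dense subgroup of $\U(n)$. Then $W$ is a ball quotient.
\end{lem}

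\begin{proof}
Let $Y$ be the universal cover and $y$ a point over $w$. The stabilizer $K$ of $y$ in $\Aut(Y)$ is compact by (C). Take a chart $\psi$ near $y$, with values in $T_y Y = \C^n$, such that $\psi(y) = 0$ and $d\psi_y = I$. Following H.\ Cartan, replace $\psi$ by the average of $(dg_y)^{-1} \circ \psi \circ g$ over $g \in K$. In the new chart each $g \in K$ acts as the linear map $dg_y$. This identifies $K$ with a compact subgroup of $\GL_n(\C)$, which contains $\U(n)$ by hypothesis.

Write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$ about $0 \in \C^n$. Let $B_R$, with $0 < R \le \infty$, be the largest ball to which the germ of $\psi^{-1}$ extends holomorphically, and let
\[
\phi : B_R \to Y
\]
be the extension. It is $\U(n)$-equivariant by the identity theorem, and $R < \infty$ by (C). The critical set of $\phi$ is a union of spheres $S_r$ with $r > 0$. It is also a proper analytic subset of $B_R$, so has real codimension at least two. Hence it is empty, and $\phi$ is a local biholomorphism.

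We show that $\phi$ is proper. The scalar matrices $e^{it} I \in \U(n)$ generate a holomorphic vector field on $Y$. Multiply this field by $-i$, and let $f_t$ be the resulting local flow. Each $f_t$ is holomorphic where defined, and equivariance gives
\[
f_t(\phi(z)) = \phi(e^t z) \qquad \text{whenever } z,\ e^t z \in B_R.
\]
Suppose that $\phi$ is not proper. Then some compact set $C \subset Y$ meets $\phi(S_r)$ for values of $r$ arbitrarily close to $R$. After replacing $C$ by $\U(n) \cdot C$, it contains these $\phi(S_r)$. Choose $\epsilon > 0$ such that the flow from every point of $C$ exists up to time $\epsilon$, and then choose such an $r$ with $e^\epsilon r > R$. A trajectory starting in the open set $\phi(B_r)$ either stays at $y$ or reaches $\phi(S_r) \subset C$, so $f_\epsilon$ is defined on all of $\phi(B_r)$. But now $z \mapsto f_\epsilon(\phi(e^{-\epsilon} z))$ extends $\phi$ to $B_{e^\epsilon r}$, contrary to the choice of $R$.

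Being a proper local biholomorphism, $\phi$ is a covering. As $Y$ is simply connected, $\phi$ is a biholomorphism. So $\pi_1(W)$ is a cocompact lattice in $\Aut(B_R) \cong \PU(n,1)$. It is torsion-free because it acts freely, while every automorphism of the ball of finite order has a fixed point.
\end{proof}

\section{A family of examples}\label{sec:Ex}

Let $F \subset \R$ be a totally real number field other than $\Q$, and let $E = F(i)$, with ring of integers $\mathcal{O}_E$. Since $F$ is dense in $F \otimes_\Q \R$, there is an $a \in F$ that is positive but becomes negative under every other real embedding of $F$. The hermitian form
\[
h = |z_1|^2 + \dots + |z_n|^2 - a |z_{n+1}|^2
\]
has signature $(n,1)$, and its other conjugates are definite. Its negative lines form the ball $B_{\sqrt{a}}$ in the affine chart $z_{n+1} = 1$, which has automorphism group $\PU(h) \cong \PU(n,1)$. By the theorem of Borel and Harish-Chandra \cite{BHC},
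\[
\Lambda = \SU(h) \cap \SL_{n+1}(\mathcal{O}_E)
\]
is a cocompact lattice in $\SU(h)$. By Borel's density theorem \cite{Borel}, each finite index subgroup of $\Lambda$ is Zariski dense in $\SL_{n+1}(\C)$, and so spans $\M_{n+1}(\C)$.

Using Selberg's lemma, choose a torsion-free subgroup $\Gamma$ of finite index in the image of $\Lambda$ in $\PU(h)$. Let $V = B_{\sqrt{a}}/\Gamma$, let $v$ be the image of the origin, and give $T_v V = \C^n$ its standard basis.

\begin{lem}\label{lem:Field}
We have $\U(n) \cap \GL_n(E) \subset D(V,v)$ and $k(V) = F$.
\end{lem}

\begin{proof}
For $A \in \U(n) \cap \GL_n(E)$, the matrix $g = \diag(A,1)$ preserves $h$ and acts on the ball by $z \mapsto Az$. Choose an integer $N \ge 1$ such that $Ng$ and $Ng^{-1}$ have entries in $\mathcal{O}_E$. Then both $g$ and $g^{-1}$ conjugate the finite index subgroup $\{\gamma \in \Lambda : \gamma \equiv I \bmod N^2\}$ into $\Lambda$. Thus $g$ commensurates $\Gamma$, and $A \in D(V,v)$.

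In particular, $\lambda = (t+i)/(t-i)$ is a multiplier for every $t \in F$. Since
\[
\lambda + \lambda^{-1} = 2 - \frac{4}{t^2+1},
\]
the field $k(V)$ contains the square of every $t \in F$. As $2t = (t+1)^2 - t^2 - 1$, it contains $F$.

Conversely, let $\lambda$ be any multiplier, and lift the corresponding automorphism to $g \in \SU(h)$. The kernel of $\SU(h) \to \PU(h)$ is finite, so $\Lambda \cap g^{-1} \Lambda g$ has finite index in $\Lambda$. It therefore contains a basis of $\M_{n+1}(\C)$, which is also an $E$-basis of $\M_{n+1}(E)$. The linear map $m \mapsto g m g^{-1}$ sends this basis into $\Lambda \subset \M_{n+1}(E)$, so its trace, which is $\tr(g)\tr(g^{-1})$, lies in $E$.

The point at which $g$ has derivative $\lambda I$ is a negative line $\ell \subset \C^{n+1}$, and the tangent space there is $\mathrm{Hom}(\ell, \ell^\perp)$. So $g$ acts by a scalar $c$ on $\ell$ and by $c\lambda$ on $\ell^\perp$, with $|\lambda| = 1$. Hence
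\[
\tr(g)\tr(g^{-1}) = (n\lambda + 1)(n\lambda^{-1} + 1) = n^2 + 1 + n(\lambda + \lambda^{-1}),
\]
and $\lambda + \lambda^{-1} \in E \cap \R = F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Conj}]
The group $\U(n) \cap \GL_n(\Q(i))$ is stable under $\tau$, because $\tau(i) = \pm i$. It is dense in $\U(n)$, because it contains the Cayley transform $(I+S)(I-S)^{-1}$ of every skew-hermitian matrix $S$ over $\Q(i)$. By Lemmas \ref{lem:Field} and \ref{lem:Transport}, it lies in $D(\tau V, \tau v)$. Ampleness is an algebraic property, so (B) shows that $\tau V$ has ample cotangent bundle. By Lemma \ref{lem:Ball}, $\tau V$ is a ball quotient.

Lemmas \ref{lem:Field} and \ref{lem:Transport} also give $k(\sigma V) = \sigma(F)$ and $k(\tau V) = \tau(F)$. The second assertion now follows from Lemma \ref{lem:Mostow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The polynomial $x^3 - 4x - 1$ is irreducible over $\Q$, and has one positive root $a$ and two negative roots. Its discriminant $229$ is not a square, so the totally real field $F = \Q(a)$ is not Galois over $\Q$. Choose $\tau \in \Aut(\C)$ with $\tau(F) \ne F$, and let $V$ be as in Theorem \ref{thm:Conj}. Then $\Gamma = \pi_1(V)$ and $\Delta = \pi_1(\tau V)$ are noncommensurable torsion-free cocompact lattices in $\PU(n,1)$, and $\widehat{\Gamma} \cong \widehat{\Delta}$ by (A).
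\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Many}]
We may assume that $d \ge 3$. There is a totally real field $F$ of degree $d$ with no nontrivial automorphism: adjoin to $\Q$ one root of a degree $d$ polynomial with real roots and Galois group $S_d$ (the standard construction is recalled in \cite[\S 2]{MilneSuh}). The $d$ embeddings of $F$ in $\C$ then have distinct images. Extend them to $\tau_1, \dots, \tau_d \in \Aut(\C)$. By Theorem \ref{thm:Conj} and (A), the groups $\pi_1(\tau_j V)$ are as required.
\end{proof}

We end with two remarks that are not needed for the proofs.

\begin{rem}
Yau's characterization of ball quotients by ampleness of the canonical bundle and an equality of Chern numbers \cite{Yau} is well known to imply that $\tau V$ is a ball quotient. A reader willing to quote it can skip (C) and Lemma \ref{lem:Ball}. It does not distinguish the commensurability classes, which is the job of $k(V)$. This field stands in for Vinberg's adjoint trace field \cite{Vinberg}, and the inclusion $k(V) \subset F$ above is the usual argument for trace fields. The advantage of $k(V)$ is that one sees directly how $\tau$ acts on it.
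\end{rem}

\begin{rem}
The two further features of the examples in \cite{Stover} hold here as well. First, $\Gamma$ and $\Delta$ have equal covolume: the volume of a ball quotient $V$ is a fixed multiple of the top self-intersection of its canonical class, which $\tau$ preserves. Second, $\Gamma$ may be replaced by any subgroup of finite index. The results of Kazhdan, Shimura and Borel recalled in \cite[\S 3]{Stover} therefore allow the common first Betti number of $\Gamma$ and $\Delta$ to be as large as we like.
\end{rem}

\end{document}
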